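\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\def\Z{{\mathbb Z}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title{Sums over primes and the second term in the P\'olya--Vinogradov inequality for primitive characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi$ be a primitive character modulo $q$. Using the Riemann hypothesis for Dirichlet $L$-functions, of which a proof has recently been posted, we show that
\[
\Big|\sum_{n\le N}\chi(n)\Big|\le c\sqrt q\,\big(\log\log q-c'+o_q(1)\big),
\]
where $c=2e^\gamma/(\pi\sqrt3)$, $c'=1/2$ if $\chi$ is even and $c=2e^\gamma/\pi$, $c'=0.128\ldots$ if $\chi$ is odd. This replaces the error $o(\log\log q)$ of Granville and Soundararajan by a negative constant. We also give a fully explicit bound with the same $c$ for every $q\ge3$. From the zero-free half-plane $\re s>7/8$ alone, we obtain the leading constants $2.91$ and $4.83$.
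\end{abstract}

\section{Introduction}
For a primitive Dirichlet character $\chi$ modulo $q\ge3$ and $N\in\mathbb N$, put
\[
S(N,\chi):=\Big|\sum_{n=1}^N\chi(n)\Big|.
\]
P\'olya and Vinogradov proved that $S(N,\chi)\ll\sqrt q\log q$, and the implied constant may be taken to be $1$. The later results closest to ours are these.
\begin{itemize}
\item Frolenkov and Soundararajan \cite{FS} proved, for $q\ge1200$, that
\begin{equation}\label{FS}
S(N,\chi)\le\begin{cases}\frac1{\pi^2}\sqrt q\log q+\frac12\sqrt q&\text{if }\chi(-1)=1,\\[2pt] \frac1{2\pi}\sqrt q\log q+\sqrt q&\text{if }\chi(-1)=-1.\end{cases}
\end{equation}
\item Bordignon \cite{B}, making an argument of Hildebrand \cite{Hil} explicit, lowered the leading constants to $3/(4\pi^2)+o(1)$ and $3/(8\pi)+o(1)$. See \cite{BK} for squarefree moduli.
\item On the generalized Riemann hypothesis (GRH), Montgomery and Vaughan \cite{MV} replaced $\log q$ by $\log\log q$, which is the true order by Paley \cite{Paley}. On the same hypothesis, Granville and Soundararajan \cite[Theorem 6]{GS} obtained
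\begin{equation}\label{GS}
S(N,\chi)\le\Big(\frac{2\kappa e^\gamma}\pi+o(1)\Big)\sqrt q\log\log q,\qquad
\kappa=\begin{cases}1/\sqrt3&\text{if }\chi(-1)=1,\\1&\text{if }\chi(-1)=-1,\end{cases}
\end{equation}
where $\gamma$ is Euler's constant.
\end{itemize}

For $0<\delta\le\frac12$, let $\mathrm Z(\delta)$ be the statement that no Dirichlet $L$-function vanishes in $\re s>1-\delta$. OpenAI \cite{OAI} proved $\mathrm Z(1/8)$, and small refinements appear in \cite{Liu1,XS}. The statement $\mathrm Z(1/2)$, that is GRH, is Theorem 1.1 of Liu \cite{Liu2}, who writes out Sernau's arrangement of a Lean-formalized argument of Alp\"oge. These are recent preprints whose proofs we have not checked, so each result below names the input it uses. Granting \cite{Liu2}, all of them are unconditional, as is \eqref{GS}. Our aim is therefore to improve on \eqref{GS}.

We first make it fully explicit, with no loss in the leading constant.

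\begin{theorem}\label{T1}
Assume $\mathrm Z(1/2)$. For every primitive character $\chi$ modulo $q\ge3$,
\[
S(N,\chi)\le\begin{cases}
\dfrac{2e^\gamma}{\pi\sqrt3}\sqrt q\log\log q+(3\log\log\log q+13)\sqrt q&\text{if }\chi(-1)=1,\\[10pt]
\dfrac{2e^\gamma}{\pi}\sqrt q\log\log q+(3\log\log\log q+15)\sqrt q&\text{if }\chi(-1)=-1.
\end{cases}
\]
\end{theorem}

Our main result shows that for large $q$ the second term is negative.

\begin{theorem}\label{T2}
Assume $\mathrm Z(1/2)$. As $q\to\infty$, uniformly in $N$ and in primitive $\chi$ modulo $q$,
\[
S(N,\chi)\le\frac{2\kappa e^\gamma}\pi\sqrt q\,\big(\log\log q-c'+o(1)\big),\qquad
c'=\begin{cases}\frac12&\text{if }\chi(-1)=1,\\[2pt]
\frac12-\frac{\log2}{2e^\gamma}\big(1+\frac\pi{\sqrt{12}}\big)&\text{if }\chi(-1)=-1.\end{cases}
\]
In particular $S(N,\chi)\le\frac{2\kappa e^\gamma}\pi\sqrt q\,(\log\log q-\frac18)$ for all large $q$.
\end{theorem}

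\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\chi(-1)$&$2\kappa e^\gamma/\pi$&$c'$&Theorem \ref{T1} beats \eqref{FS} for\\ \hline\hline
$1$&$0.6546\ldots$&$0.5$&$q\ge10^{92}$\\ \hline
$-1$&$1.1338\ldots$&$0.1289\ldots$&$q\ge10^{68}$\\ \hline
\end{tabular}
\end{center}

The proof also lowers, for large $q$, the constant $\frac12-\log2=-0.193\ldots$ in the bound of Lamzouri, Li and Soundararajan \cite{LLS} for $L(1,\chi)$.

\begin{corollary}\label{C}
Assume $\mathrm Z(1/2)$. Then $|L(1,\chi)|\le2e^\gamma(\log\log q-\frac12+o(1))$ for primitive $\chi$ modulo $q$.
\end{corollary}

The method applies to any zero-free half-plane.

\begin{theorem}\label{T3}
Assume $\mathrm Z(\delta)$. For large $q$ and primitive $\chi$ modulo $q$,
\[
S(N,\chi)\le\Big(\frac{\kappa e^\gamma}{\pi\delta}+\frac1{\sqrt{12}}\Big)\sqrt q\log\log q+O_\delta(\sqrt q\log\log\log q),
\]
and the term $1/\sqrt{12}$ can be omitted if $\delta>\frac14$. For $\delta=\frac18$ the leading constant is less than $2.91$ if $\chi$ is even and less than $4.83$ if $\chi$ is odd.
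\end{theorem}

Granville and Soundararajan \cite[Conjecture 1]{GS} expect \eqref{GS} to hold without the factor $2$. We do not prove this. For odd $\chi$ one has $\max_NS(N,\chi)\ge\sqrt q\,|L(1,\chi)|/\pi$, so any smaller leading constant would improve the leading constant in Littlewood's bound \cite{Lit} for these characters.

As in \cite{GS}, we compare P\'olya's Fourier series with its restriction to smooth numbers. As in \cite{MV}, the minor arcs are treated by bilinear forms. The smoothness bound in \cite[Proposition 2.3]{GS} is $(\log q)^{12}$; by varying it continuously we bring it down to $(\log q)^2$.

Section \ref{S2} contains the bilinear estimates and Section \ref{S3} the estimates for sums over primes. They are combined in Section \ref{S4} to give Theorems \ref{T1} and \ref{T3}. Theorem \ref{T2} and Corollary \ref{C} are proved in Section \ref{S5}.

\section{Explicit bilinear estimates}\label{S2}
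We write $e(t)=e^{2\pi it}$, $\|t\|$ for the distance from $t$ to $\Z$, and $\cS(z)$ for the set of positive integers with no prime factor above $z$. Throughout,
\[
\ell=\log\log q,\qquad f=\overline\chi,\qquad\alpha=N/q,\qquad L=\log z\ge20.
\]
The estimates of Rosser and Schoenfeld \cite{RS} give, for $x>0$,
\begin{equation}\label{RS}
\sum_{d\le x}\Lambda(d)\le1.04x,\quad\sum_{d\le z}\frac{\Lambda(d)}d\le L,\quad
\Pi(z):=\prod_{p\le z}\Big(1-\frac1p\Big)^{-1}\le e^\gamma\Big(L+\frac1L\Big).
\end{equation}

\subsection{A differential identity}
If $\chi$ is even let $\phi(t)=\phi_0(t)=\sin2\pi t$. If $\chi$ is odd let $\phi_0(t)=\cos2\pi t$ and $\phi=1-\phi_0$. P\'olya's Fourier expansion, in which the term $n=N$ has weight $\frac12$, gives
\begin{equation}\label{Polya}
S(N,\chi)\le\frac12+\frac{\sqrt q}\pi|F_\infty|,\qquad F_\infty=\sum_{n\ge1}\frac{f(n)\phi(n\alpha)}n.
\end{equation}
Let $v$ be a function on prime powers, with values in $[0,1]$, supported on the powers of finitely many primes. Define $\beta_v$ and $F_v$ by
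\[
\sum_n\frac{\beta_v(n)}{n^s}=\exp\Big(\sum_d\frac{\Lambda(d)v(d)}{d^s\log d}\Big),\qquad
F_v(t)=\sum_n\frac{\beta_v(n)f(n)\phi(nt)}n.
\]
Then $\beta_v$ is multiplicative and $0\le\beta_v\le1$. The dilations $D_dG(t)=G(dt)$ commute and preserve the supremum norm, and
\begin{equation}\label{op}
F_v=\exp\Big(\sum_d\frac{\Lambda(d)f(d)v(d)}{d\log d}D_d\Big)\phi.
\end{equation}
We write $\beta_z$ and $F_z$ when $v$ is the weight $v_z(d)=\max\big(0,1-\frac{d\log d}{z\log z}\big)$ from \cite{LLS}. Put
\[
P(t)=\frac1z\sum_{d\le z}\Lambda(d)f(d)\phi_0(dt),\qquad\text{so that }|P(t)|\le1.04.
\]

\begin{lemma}\label{diff}
We have $F_z(\alpha)\to F_\infty$ as $z\to\infty$. The function $F_z(\alpha)$ is continuous in $z$, and for $z\notin\Z$
\[
\frac{d}{dL}F_z(\alpha)=\chi(-1)\frac{L+1}{L^2}\sum_m\frac{\beta_z(m)f(m)}m\big(P(m\alpha)-P(0)\big).
\]
\end{lemma}
\begin{proof}
The function $f(n)\phi(n\alpha)$ is odd, has period $q$ and vanishes unless $(n,q)=1$. It is therefore a linear combination of odd characters $\psi$ modulo $q$. For each of these $\sum\beta_z(n)\psi(n)/n\to L(1,\psi)$, by the prime number theorem in progressions. For the formula, differentiate \eqref{op}. The derivative of the exponent is $(L+1)L^{-2}z^{-1}\sum_{d\le z}\Lambda(d)f(d)D_d$.
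\end{proof}

\subsection{Mean values over multiples}
\begin{lemma}\label{LS}
Let $Q(t)=\sum_{d\le z}a_d\cos2\pi dt$ or $Q(t)=\sum_{d\le z}a_d\sin2\pi dt$. Let $\theta$ be real, $M\ge1$ and $1\le R\le z/1000$. Then either $\|r\theta\|\le R/(Mz)$ for some positive integer $r\le R$, or
\[
\sum_{m\le M}|Q(m\theta)|^2\le\Big(1.01+2.01\frac MR\Big)z\sum_d|a_d|^2.
\]
\end{lemma}
\begin{proof}
Choose coprime $a,r$ with $1\le r\le Mz/R$ and $|r\theta-a|\le R/(Mz)$. We may suppose $r>R$. For $1\le j\le r/2$ we have $\|j\theta\|\ge1/r-j/r^2\ge1/(2r)$. So the points $m\theta$ fall into at most $2M/r+1$ sets, each $1/(2r)$-spaced modulo $1$. Apply the large sieve \cite{MV1} to $\sum a_de(\pm dt)$ on each set. This gives the bound $(2M/r+1)(1+2r/z)z\sum|a_d|^2$. By convexity in $r\in[R,Mz/R]$, the product of the first two factors is at most $1+2R/z+2M/R+4M/z$.
\end{proof}

\begin{lemma}\label{Rankin}
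Suppose that $\sum_{m\le M}|P(m\alpha)|^2\le1.1L+\epsilon^2M$ for all $M\ge1$. Then, for $H\ge1$,
\[
\sum_{m>H}\frac{\beta_z(m)}m|P(m\alpha)|\le(3.32H^{-1/2}+3.25\epsilon)L.
\]
\end{lemma}
\begin{proof}
Partial summation gives $\sum_{m>H}|P(m\alpha)|^2m^{-1-1/L}\le1.1L/H+\epsilon^2(L+1)$. For $d\le z$ we have $d^{1/L}\le1+(e-1)(\log d)/L$. Hence \eqref{RS} gives $\sum\beta_z(m)m^{-1+1/L}\le e^{e-1}\Pi(z)\le10L$. Now use Cauchy's inequality.
\end{proof}

\section{Explicit bounds for sums over primes}\label{S3}
In this section we assume $\mathrm Z(\delta)$, $\log q\ge100$ and $\delta L\ge10$. We put
\[
E=2\delta Lz^{-\delta}\log(qz).
\]

\begin{lemma}\label{PNT}
Let $\psi$ be a non-principal character modulo $k\le q\sqrt z$. For $|\tau|\le7\sqrt z$ and $x\le z$,
\[
\Big|\sum_{d\le x}\Lambda(d)\psi(d)d^{i\tau}\Big|\le zE.
\]
\end{lemma}
\begin{proof}
We may take $x\ge2$. At a cost of at most $1.5L\log k$ we may take $\psi$ primitive. Let $h=z^{-\delta}$, and let $V$ be the convolution of the indicator function of $[\frac12,\log x]$ with the uniform probability density on $[-h,h]$. Replacing the condition $d\le x$ by the weight $V(\log d)$ costs at most $\frac12(2.01hz+1)(L+h)\le1.01Lz^{1-\delta}$.

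By the explicit formula, the weighted sum equals $-\sum_\rho\widetilde V(\rho+i\tau)$, where $\rho$ runs over all zeros of $L(s,\psi)$ and
\[
\widetilde V(s)=\int V(w)e^{sw}\,dw=\frac{x^s-e^{s/2}}s\cdot\frac{\sinh hs}{hs}.
\]
The trivial zeros contribute at most $\int V(w)(1-e^{-2w})^{-1}dw\le1.6L$. A non-trivial zero with $|\im\rho+\tau|=T$ contributes at most
\[
1.001z^{1-\delta}\min\big(2,\,T^{-1},\,h^{-1}T^{-2}\big).
\]

Let $n(T)$ count the non-trivial zeros with $|\im\rho+\tau|\le T$, where $T\ge1$. With $\psi(-1)=(-1)^{\mathfrak a}$ and $\mathfrak a\in\{0,1\}$, we have \cite[Chapter 12]{Dav}
\begin{equation}\label{Had}
\sum_\rho\re\frac1{s-\rho}=\frac12\log\frac k\pi+\frac12\re\frac{\Gamma'}\Gamma\Big(\frac{s+\mathfrak a}2\Big)+\re\frac{L'}L(s,\psi),
\end{equation}
the sum being over non-trivial zeros. Take $s=1+T-i\tau$. All terms on the left are positive, and each zero counted by $n(T)$ gives at least $2/(5T)$. On the right we use $|(L'/L)(s,\psi)|\le0.57$, and $|(\Gamma'/\Gamma)(w)-\log w|\le\gamma$ for $\re w\ge1$. Hence
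\[
n(T)\le\tfrac54T\log\big(k(T+|\tau|+2)\big)\le\tfrac54T\log\big(9qz\max(1,hT)\big).
\]
The sum of the minima above is thus at most
\[
n(1)+\int_1^{1/h}\frac{n(T)}{T^2}dT+\int_{1/h}^\infty\frac{2n(T)}{hT^3}dT\le\tfrac54(\delta L+3)(\log(9qz)+1)\le1.68\,\delta L\log(qz).
\]
The other three errors total less than $0.11\,\delta Lz^{1-\delta}\log(qz)$.
\end{proof}

Call $t$ \emph{$R$-major} if $\|rt\|\le R/z$ for some positive integer $r\le R$. The next lemma loses only a factor $\sqrt R$, as in the estimate of Baker and Harman \cite{BH} for the M\"obius function.

\begin{lemma}\label{major}
If $1\le R\le\sqrt z$ and $t\in q^{-1}\Z$ is $R$-major, then $|P(t)|\le9.1\sqrt R\,E$.
\end{lemma}
\begin{proof}
By Parseval's identity, a function on $(\Z/r\Z)^*$ bounded by $1$ is a combination of characters whose coefficients have absolute sum at most $\sqrt r$. If $R\ge q$, apply this with $r=q$ to the odd function $f(d)\phi_0(dt)$, and use Lemma \ref{PNT}.

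Now let $R<q$. Write $t=a/r+\eta$ with $r\le R$ and $|\eta|z\le R/r$. For each character $\xi$ modulo $r$, the character $f\xi$ is non-principal. Put
\[
J=\lfloor\sqrt{\pi|\eta|z}\rfloor+1,\qquad x_j=z(j/J)^2,\qquad\tau_j=2\pi\eta\sqrt{x_{j-1}x_j}.
\]
On $(x_{j-1},x_j]$ the function $2\pi\eta x-\tau_j\log x$ has total variation $2\pi|\eta|(\sqrt{x_j}-\sqrt{x_{j-1}})^2=2\pi|\eta|z/J^2$. Lemma \ref{PNT} and partial summation on these $J$ intervals give
\[
\Big|\sum_{d\le z}\Lambda(d)f(d)\xi(d)e(\pm\eta d)\Big|\le\Big(2J+\frac{2\pi|\eta|z}J\Big)zE\le\big(2+4\sqrt{\pi R/r}\big)zE.
\]
Expand $e(\pm ad/r)$ in characters. The terms with $(d,r)=1$ then contribute at most $(2+4\sqrt\pi)\sqrt R\,E$ to $P(t)$. The others contribute at most $\sqrt R\,L/z\le0.01\sqrt R\,E$.
\end{proof}

\section{Explicit P\'olya--Vinogradov of order $\sqrt q\log\log q$}\label{S4}
\subsection{Two lemmas}
The first lemma controls the large primes. Put
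\[
\Sigma_H=\sum_{m\le H}\frac{\beta_z(m)f(m)}mP(m\alpha),\qquad\text{so that }|\Sigma_H|\le1.04(1+\log H).
\]

\begin{lemma}\label{fund}
Under the assumptions of Section \ref{S3}, for $H\ge1$ and $z\notin\Z$,
\begin{align}
\Big|\frac d{dL}F_z(\alpha)\Big|&\le\frac{L+1}{L^2}|\Sigma_H|+\frac{3.5}{\sqrt H}+14L^{1/4}E^{1/2},\label{f1}\\
\Big|\frac d{dL}F_z(\alpha)\Big|&\le18\min(z^{1/4},q^{1/2})E.\label{f2}
\end{align}
If $H=L^3$, then
\begin{equation}\label{f3}
|\Sigma_H|\le\frac\pi{\sqrt{12}}+O(L^{-1}+L^8E).
\end{equation}
\end{lemma}
\begin{proof}
We use Lemma \ref{diff}. Note that $(L+1)L^{-2}\sum\beta_z(m)/m\le1.9$ and $|P(0)|\le\min(E,1.04)$. By Dirichlet's theorem every point of $q^{-1}\Z$ is $\min(\sqrt z,q)$-major. So Lemma \ref{major} gives \eqref{f2}.

Next let $R=\sqrt{2.1L}/(9.1E)$, which is at most $\sqrt z$, and put
\[
\epsilon^2=9.1^2RE^2=2.1L/R\le13.2\sqrt L\,E.
\]
The hypothesis of Lemma \ref{Rankin} is trivial if $R<1$. If $R\ge1$, apply Lemma \ref{LS} to $P$, for which $z\sum|a_d|^2\le1.04L$. Its second alternative gives the hypothesis directly. In the first alternative every $m\alpha$ with $m\le M$ is $R$-major, so $|P(m\alpha)|\le\epsilon$ and the hypothesis again holds. Hence the values $P(m\alpha)$ with $m>H$ contribute at most $3.5H^{-1/2}+12.5L^{1/4}E^{1/2}$ to the derivative. The contribution of $P(0)$ is at most $L^{1/4}E^{1/2}$. This proves \eqref{f1}.

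For \eqref{f3} we may take $L$ large. If $j\alpha$ is $L^{12}$-major for some $1\le j\le2H$, then $m\alpha$ is $2L^{15}$-major for all $m\le H$, and $\Sigma_H\ll L^8E$. Otherwise each such $j\alpha$ lies within $r^{-2}$ of a reduced fraction with denominator $r\in(L^{12},z/L^{12}]$. Vinogradov's estimate \cite[Chapter 25]{Dav} then gives
\[
\sum_{d\le z}\Lambda(d)e(dj\alpha)\ll\big(zr^{-1/2}+z^{4/5}+(zr)^{1/2}\big)L^4\ll zL^{-2}.
\]
Let $T(t)=\sum_{m\le H}\beta_z(m)f(m)\phi_0(mt)/m$. The trigonometric polynomial $|T|^2$ has degree at most $2H$ and constant term at most $\frac12\zeta(2)=\pi^2/12$. Its coefficients have absolute sum $O(\log^2L)$. Therefore
\[
|\Sigma_H|^2\le\frac1z\sum_{d\le z}\Lambda(d)\cdot\frac1z\sum_{d\le z}\Lambda(d)|T(d\alpha)|^2\le\frac{\pi^2}{12}+O(L^{-1}).\qedhere
\]
\end{proof}

The second lemma controls the small primes. It takes the place of the trigonometric estimates of Pomerance \cite{Pom} used in \cite{B}. Let $\Delta(t)$ be the distance from $t$ to $\frac14\Z\cup\frac16\Z$.

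\begin{lemma}\label{smooth}
Let $b$ be multiplicative and supported on $\cS(z)$, with $|b|\le1$. For real $t$,
\[
\Big|\sum_n\frac{b(n)\phi(nt)}n\Big|\le e^\gamma(\kappa L+C\log L+0.6),
\]
where $C=2.7$ in the even case and $C=1$ in the odd case. In the even case, if $z$ is large and $\Delta(t)\ge z^{-1/\log L}$, the left side is at most $\kappa\Pi(z)-1$.
\end{lemma}
\begin{proof}
Put $x=2\pi t$ and $u=(\log L)/L\le0.15$. Let $w$ be completely multiplicative, with $w(p)=1$ for $p\le z$ and $w(p)=p^{-u}$ for $p>z$. Our sum has modulus at most $\sum w(n)\Phi(nx)/n$, where $\Phi(x)=1-\cos x$ in the odd case. In the even case, grouping the terms $m$ and $2m$ for odd $m$, we may take
\[
\Phi(x)=\Theta(x)-\tfrac12\Theta(2x)+\tfrac14|\sin4x|,\qquad\Theta(x)=|\sin x+\tfrac12b(2)\sin2x|.
\]
We claim that for every real $x$
\begin{equation}\label{claim}
\sum_k\Phi(kx)k^{-1-u}\le\kappa\zeta(1+u)+C.
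\end{equation}
We have $w(n)/n=\sum_{jk=n}\lambda(j)k^{-1-u}$, where $\lambda\ge0$ is multiplicative, is supported on $\cS(z)$, and has $\lambda(p^a)=p^{-a}(1-p^{-u})$. Since $\zeta(1+u)\ge1/u$, \eqref{claim} bounds our sum by $(\kappa+Cu)\sum w(n)/n$. By \eqref{RS} and partial summation,
\[
\sum_n\frac{w(n)}n\le\Pi(z)\exp\Big(\frac1L\sum_{d>z}\frac{\Lambda(d)}{d^{1+u}}\Big)\le\Pi(z)e^{0.4/L}\le e^\gamma(L+0.46).
\]
So the first assertion follows from \eqref{claim}.

If $\omega(k)$ is positive, decreasing, convex and summable, then the positivity of the Fej\'er kernel gives
\begin{equation}\label{Fejer}
\sum_k\omega(k)(1-\cos kx)\le\omega(1)+\sum_k\omega(k).
\end{equation}
This proves \eqref{claim} in the odd case.

In the even case the left side of \eqref{claim} is at most $\sum a_k(x)k^{-1-u}$, where
\[
a_k(x)=1_{2\nmid k}\Theta(kx)+\tfrac14|\sin4kx|.
\]
Let $x_0$ be a point of $\frac\pi2\Z\cup\frac\pi3\Z$ nearest to $x$, and let $\eta=|x-x_0|$. Split $k^{-1-u}=\omega_0(k)+\omega_1(k)$, where $\omega_0(k)=k^{-1-u}e^{-2\eta k}$. Both parts are decreasing and convex, and $\omega_1=0$ if $\eta=0$.

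The sequence $a_k(x_0)$ is majorized by the periodic sequence $(1,0)$ or by the periodic sequence $\frac{\sqrt3}8(7,1,0,1,7,0)$. Hence $\sum_{k\le n}a_k(x_0)\le n/\sqrt3+0.94$. Also $a_k(x)\le a_k(x_0)+k\eta(1+2\cdot1_{2\nmid k})$. It follows that
\begin{equation}\label{w0}
\sum_k\omega_0(k)a_k(x)\le\frac1{\sqrt3}\sum_k\omega_0(k)+0.94\,\omega_0(1)+1.
\end{equation}

For the other part put $\Omega=\omega_1(1)+\sum\omega_1(k)$, and use
\[
\Theta(x)\le\frac{1+\Theta(x)^2}2\le\frac34-\frac{\cos2x}4+\frac{\re b(2)}4(\cos x-\cos3x)+\frac{\sin^22x}8.
\]
The constant $\frac34$, summed over odd $k$, gives at most $\frac38\Omega$. For $j=1,2,3$ we have $|\sin jx|\ge2j\eta/\pi$, and $\omega_1(1)\le2\eta$. Thus
\[
\Big|\sum_{2\nmid k}\omega_1(k)\cos jkx\Big|\le\frac{\omega_1(1)}{2|\sin jx|}\le\frac\pi{2j},
\]
and the three cosines give at most $0.72$. Since $\omega_1(2k)\ge0.4\,\omega_1(k)$, the remaining terms give at most
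\[
\sum_k\omega_1(k)\big(\tfrac18\sin^22kx-\tfrac1{20}\sin^24kx+\tfrac14|\sin4kx|\big).
\]
The expansion $|\sin\theta|=\frac8\pi\sum_{j\ge1}\sin^2(j\theta)/(4j^2-1)$ shows that the bracket is a non-negative combination of squared sines. By \eqref{Fejer} the last sum is at most $(\frac1{16}-\frac1{40}+\frac1{2\pi})\Omega$. In total $\sum\omega_1(k)a_k(x)\le0.572\,\Omega+0.72$. Adding \eqref{w0} and using $\omega_0(1)+\omega_1(1)=1$, we obtain \eqref{claim}, with $0.005\sum\omega_1(k)$ to spare.

If $\Delta(t)\ge z^{-1/\log L}=e^{-1/u}$, then $\sum\omega_1(k)\gg1/u=L/\log L$. Keeping this saving in the term $j=1$ of the convolution proves the second assertion.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
For $q<1200$ the theorem follows from $S(N,\chi)\le\sqrt q\log q$, and for $1200\le q<e^{100}$ it follows from \eqref{FS}. Let $\log q\ge100$ and $\delta=\frac12$, so that $E=Le^{-L/2}(\log q+L)$. Put $L_0=2\ell+3\log\ell+15$. Then
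\[
28\le L_0\le\min(6.3\,\ell,\ 0.29\log q).
\]

On $[L_0,2L_0]$ we use \eqref{f1} with $H=L^2$. Its first two terms total at most $(2.2\log L+4.6)/L$, which has integral at most $1.525\log L_0+3.72$. Its last term is at most $1.49$ at $L_0$, and has logarithmic derivative below $-0.219$ from there on. It therefore contributes at most $6.81$.

On $[2L_0,\infty)$ we use \eqref{f2}. The function $18z^{1/4}E$ is at most $0.093$ at $2L_0$, and its logarithmic derivative obeys the same bound. It contributes at most $0.43$.

Lemmas \ref{diff} and \ref{smooth} now give
\[
|F_\infty|\le\kappa e^\gamma L_0+(Ce^\gamma+1.525)\log L_0+12.1.
\]
Since $\log L_0\le\log\ell+1.841$, this is at most $2\kappa e^\gamma\ell+9.42\log\ell+39.2$ for even $\chi$, and at most $2e^\gamma\ell+8.65\log\ell+45$ for odd $\chi$. The theorem follows from \eqref{Polya}.\qed

\subsection{Proof of Theorem \ref{T3}}
Now put $L_0=\delta^{-1}(\ell+\frac52\log\ell)$ and $Y=e^{L_0}$, and take $H=L^3$. The last two terms of \eqref{f1} have integral $O_\delta(\ell^{-1/2})$ over $[L_0,\infty)$. We have $L^9E\le1$ outside an initial interval of length $O_\delta(\log\ell)$, and on that interval we use $\Sigma_H\ll\log L$. Thus, for any $L_1\ge L_0$, Lemma \ref{fund} gives
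\begin{equation}\label{tail}
|F_\infty-F_Y(\alpha)|\le\frac\pi{\sqrt{12}}\log\frac{L_1}{L_0}+18\int_{L_1}^\infty\min(z^{1/4},q^{1/2})E\,dL+o(1).
\end{equation}
The integral is $o(1)$ for $L_1=\delta^{-1}\log q$, and then $\log(L_1/L_0)\le\ell$. If $\delta>\frac14$, it is already $o(1)$ for $L_1=\delta L_0/(\delta-\frac14)$. Lemma \ref{smooth} and \eqref{Polya} complete the proof.\qed

\section{Optimization of the second term}\label{S5}
From now on we assume $\mathrm Z(1/2)$ and let $q\to\infty$. Put
\[
y=(\log q)^2,\qquad Y=y\ell^5,\qquad R=\ell^{14}.
\]
Taking $L_1=2L_0$ in \eqref{tail} gives
\begin{equation}\label{tail2}
|F_\infty-F_Y(\alpha)|\le\frac\pi{\sqrt{12}}\log2+o(1).
\end{equation}
If $\|12\alpha\|\le Y^{-3}$, then $m\alpha$ is $12$-major whenever $z\le Y^2$ and $m\le L^3$. In that case $\Sigma_H\ll E\log L$, and the same argument gives
\begin{equation}\label{tail3}
F_\infty=F_Y(\alpha)+o(1).
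\end{equation}

\subsection{The choice of weight}
Let $W(x)=x(1-\log x+\frac12\log^2x)$ for $0<x\le1$, and $W(x)=1$ for $x\ge1$. Then $0\le W\le1$ and $\int_0^1W(x)\,dx/x=3$. For the rest of the paper
\[
v(d)=1-\frac{\log d}{\log y}W(d/y)\quad(d\le y),\qquad v(d)=0\quad(d>y).
\]
The prime number theorem gives
\begin{equation}\label{mass}
\sum_d\frac{\Lambda(d)v(d)}{d\log d}=\log\log y+\gamma-\frac{3+o(1)}{\log y}.
\end{equation}
For $d\le Y$ define
\[
\nu_d=\frac{\Lambda(d)}{\log y}\Big(\frac{W(d/y)}d-\frac1Y\Big).
\]
Then $0\le\nu_d\ll\ell^2/y$ and $\sum\nu_d\ll(\log\ell)/\ell$. Since $\log d=\log y+O(\log\ell)$ on $[y,Y]$,
\begin{equation}\label{nu}
\sum_{d\le Y}\Big|\frac{\Lambda(d)(v_Y(d)-v(d))}{d\log d}-\nu_d\Big|\ll\frac{(\log\ell)^2}{\ell^2}.
\end{equation}
As $F_v(t)\ll\ell$, expanding the exponential in \eqref{op} gives
\begin{equation}\label{expand}
F_Y(\alpha)=F_v(\alpha)+\sum_{d\le Y}\nu_df(d)F_v(d\alpha)+o(1).
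\end{equation}

\begin{lemma}\label{weight}
For non-principal $\psi$ of modulus at most $qR$, we have $|\sum\nu_d\psi(d)|\le(2+o(1))/\log y$.
\end{lemma}
\begin{proof}
We have $W(d/y)/d=\frac12\int_{\max(d,y)}^\infty x^{-2}\log^2(x/d)\,dx$. Hence
\[
\log y\sum_d\nu_d\psi(d)=\int_y^\infty\frac12\sum_{d\le x}\Lambda(d)\psi(d)\log^2\frac xd\,\frac{dx}{x^2}-\int_Y^\infty\sum_{d\le x}\Lambda(d)\psi(d)\frac{dx}{x^2}.
\]
Lemma \ref{PNT} justifies the interchange and shows that the second integral is $O(\ell^{-3/2})$. Let $\rho$ run over the non-trivial zeros belonging to the primitive character that induces $\psi$, and let $k$ be its conductor. The explicit formula reads
\[
\frac12\sum_{d\le x}\Lambda(d)\psi(d)\log^2\frac xd=-\sum_\rho\frac{x^\rho}{\rho^3}+O(\log^3x\log q).
\]
Here the residue at $0$ is estimated from $L'/L\ll\log q$ on $|s|=\frac14$. So the first integral is $-\sum_\rho y^{\rho-1}\rho^{-3}(1-\rho)^{-1}+o(1)$, and its modulus is at most $(\log q)^{-1}\sum|\rho|^{-4}+o(1)$.

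For real $s$, write the right side of \eqref{Had} as $\frac12\log k+B(s)$. Divide \eqref{Had} by $s-\frac12$ and differentiate at $s=1$. This gives
\[
\sum_\rho|\rho|^{-4}=2\log k+4B(1)-2B'(1).
\]
Finally $B(1),B'(1)\ll\ell^2$: in the Dirichlet series for $L'/L$ and its derivative, bound the terms $d\le Y$ trivially and the rest by Lemma \ref{PNT}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Lemma \ref{PNT} gives $\log L(1,\chi)=\sum\Lambda(d)\chi(d)v_Y(d)/(d\log d)+o(1/\ell)$. By \eqref{mass}, \eqref{nu} and Lemma \ref{weight}, the real part is at most $\log\log y+\gamma-(1+o(1))/\log y$.
\end{proof}

\subsection{The primes near $(\log q)^2$}
We factor out the very small primes, a device going back to Daboussi. Put $K=\exp((\log\ell)^2)$ and $K_1=K^{3\log\ell}$. Let $\cM$ be the set of positive integers all of whose prime factors lie in $(K,y]$. For multiplicative $b$ supported on $\cS(y)$ with $|b|\le1$, write
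\begin{equation}\label{factor}
G(t):=\sum_n\frac{b(n)\phi(nt)}n=\sum_{m\in\cM}\frac{b(m)}mg(mt),\qquad g(t)=\sum_{k\in\cS(K)}\frac{b(k)\phi(kt)}k.
\end{equation}
Rankin's method gives $\sum_{n\in\cS(z),\,n>z^w}1/n\ll e^{-w}\log z$. So the elements of $\cS(y)$ above $e^{\ell^2}$ are negligible in what follows. The same bound and Lemma \ref{smooth} give
\begin{equation}\label{g}
|g(t)-g(t')|\ll K_1|t-t'|+\ell^{-2},\qquad|g(t)|\le(\kappa+o(1))e^\gamma\log K.
\end{equation}

\begin{lemma}\label{dil}
Let $\mu_d$ be supported on prime powers $d\le Y$, with $\mu_d\ll\ell^2/y$ and $\sum|\mu_d|\ll(\log\ell)/\ell$. Suppose that $|\sum\mu_d\xi(d)|\le A/\log y$ for all characters $\xi$ of modulus at most $R$, where $A\le3$. Then
\[
\Big|\sum_d\mu_dG(d\alpha)\Big|\le\kappa e^\gamma A+o(1).
\]
\end{lemma}
\begin{proof}
Put $U(t)=\sum\mu_dg(dt)$, so that $U(t)\ll(\log\ell)^3/\ell$. The left side is at most $\sum_{m\in\cM}|U(m\alpha)|/m$. Choose $r\le R$ minimizing $\|r\alpha\|$, and write $\|r\alpha\|=|r\alpha-a|=1/(XY)$ with $0<X\le\infty$. Put $X_1=X/K_1$ and $X_2=R\max(X,1)$. The range $X_1<m\le X_2$ and the term $m=1$ contribute $O((\log\ell)^6/\ell)$.

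Consider $m>X_2$, and let $Q(t)=\sum\mu_d\phi_0(dt)$. For $M>X_2$ the first alternative of Lemma \ref{LS}, with $z=Y$, is impossible. Since $Y\sum|\mu_d|^2\ll\ell^8$, we obtain $\sum_{n\le M}|Q(n\alpha)|\ll M\ell^{-3}$. Hence
\[
\sum_{\substack{m\in\cM\\m>X_2}}\ \sum_{k\in\cS(K)}\frac{|Q(km\alpha)|}{km}\le\sum_{\substack{n\in\cS(y)\\n>X_2}}\frac{|Q(n\alpha)|}n\ll\frac1\ell.
\]
So in this range we may replace $U(m\alpha)$ by $0$ in the even case, and by $\sum_d\mu_d\sum_{k\in\cS(K)}b(k)/k$ in the odd case. Either quantity has modulus at most
\[
U_0:=(\kappa+o(1))e^\gamma A\frac{\log K}{\log y}.
\]

For $1<m\le X_1$, by \eqref{g} we may replace $\alpha$ by $a/r$ at a total cost $o(1)$. We may also discard the $O(\ell^2)$ prime powers $d$ with $(d,r)>1$. Then $j\mapsto U(ja/r)$ is a convolution on $(\Z/r\Z)^*$. By Parseval's identity and \eqref{g}, its root mean square is at most $U_0$, and so is the mean of its modulus.

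Every $m\in\cM$ is prime to $r$, because $K>R$. For non-principal $\xi$ modulo $r$, GRH gives $\sum_{p\in I}\xi(p)/p\ll K^{-1/3}$ for every interval $I\subset(K,y]$. Summing first over the largest prime factor of $m$, we find
\[
\sum_{m\in\cM,\ 1<m\le X_1}\frac{\xi(m)}m\ll\ell K^{-1/3}.
\]
These $m$, weighted by $1/m$, are therefore equidistributed among the reduced classes modulo $r$, with total error $O(R\ell K^{-1/3})=o(1)$.

Altogether the sum is at most $U_0\sum_{m\in\cM}1/m+o(1)$, and $\sum_{m\in\cM}1/m\sim\log y/\log K$.
\end{proof}

\subsection{Smooth sums to second order}
\begin{lemma}\label{odd}
If $\chi$ is odd, then $|F_v(\alpha)|\le e^\gamma(\log y-3)+\log2+o(1)$.
\end{lemma}
\begin{proof}
Bober, Goldmakher, Granville and Koukoulopoulos \cite[Section 3]{BGGK} proved that
\[
\Big|\sum_{n\in\cS(x)}\frac{\psi(n)(1-\cos2\pi nt)}n\Big|\le e^\gamma\log x+\log2+o(1)\qquad(x\to\infty),
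\]
uniformly in real $t$ and odd characters $\psi$. Take $x=y/e^3$ and an odd quadratic $\psi$ equal to $1$ on $\cS(x)$. Then $G(t)=\sum_{n\in\cS(x)}\phi(nt)/n$ satisfies the bound of the lemma.

Since $\phi\ge0$, the argument for \eqref{expand}, with $f$ replaced by $1$, gives
\[
|F_v(\alpha)|\le\sum_n\frac{\beta_v(n)\phi(n\alpha)}n=G(\alpha)+\sum_{d\le y}\mu_dG(d\alpha)+o(1),\qquad
\mu_d=\frac{\Lambda(d)(v(d)-1_{d\le x})}{d\log d}.
\]
Here we have dropped the higher prime powers above $x$, which are negligible. We have $\sum\mu_d\xi(d)=o(1/\log y)$ for all $\xi$ of modulus at most $R$. This follows from \eqref{mass} if $\xi$ is principal, and from GRH and partial summation otherwise. Now apply Lemma \ref{dil} with $A=o(1)$.
\end{proof}

\begin{lemma}\label{even}
If $\chi$ is even, then either $|F_v(\alpha)|\le\kappa e^\gamma\log y-\sqrt\ell$, or
\[
\|12\alpha\|\le Y^{-3}\quad\text{and}\quad|F_v(\alpha)|\le\kappa e^\gamma(\log y-3)+o(1).
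\]
\end{lemma}
\begin{proof}
We use \eqref{factor} with $b=\beta_vf$, and put $X=1/\|12\alpha\|\in[2,\infty]$. Call $m\in\cM$ \emph{near} if $\Delta(m\alpha)<\ell^{-8}$. In that case $\|12m\alpha\|=12\Delta(m\alpha)$. If $m$ is not near, then Lemma \ref{smooth} with $z=K$ gives $|g(m\alpha)|\le\kappa\Pi(K)-1$.

For $t\in\frac16\Z$ we have $|\sin2\pi kt|\le\frac{\sqrt3}21_{3\nmid k}$, and for $t\in\frac14\Z$ we have $|\sin2\pi kt|\le1_{2\nmid k}$. In both cases $|g(t)|\le\kappa\Pi(K)$. By \eqref{g}, every near $m\le X/K_1^2$ therefore satisfies $|g(m\alpha)|\le\kappa\Pi(K)+O(\ell^{-2})$.

Next, for $M\ge X$ there are only $O(1+M/\ell^3)$ near $m\le M$. To see this, apply Lemma \ref{LS} with $\theta=12\alpha$, $z=\ell^7$, $Q(t)=z^{-1}\sum_{d\le z}\cos2\pi dt$, and $\ell^3$ in place of $R$. Since $Q(m\theta)\ge\frac12$ for near $m$, the second alternative gives the claim. In the first alternative, $|r\theta-a|\le\ell^{-4}/M$ for some $a$ and some $r\le\ell^3$. A near $m\le M$ would then satisfy $\|ma/r\|<1/r$. As $(m,r)=1$, this forces $r\mid a$, whence $\|\theta\|<1/M$, contrary to $M\ge X$.

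It follows that the near $m>X$ have $\sum1/m\ll1/\ell$. Using $|g|\le\Pi(K)\ll\log K$ for the near $m>X/K_1^2$, we obtain
\[
|F_v(\alpha)|\le\kappa\Pi(K)\sum_{m\in\cM}\frac{\beta_v(m)}m-\sum_{\substack{m\in\cM\\m>X}}\frac{\beta_v(m)}m+O\Big(\log K\sum_{\substack{m\in\cM\\X/K_1^2<m\le X}}\frac1m\Big)+o(1).
\]
Changing $v$ to $1$ on the powers of primes $p\le K$ alters \eqref{mass} by $O(y^{-1/2})$. So the first term is $\kappa e^\gamma(\log y-3)+o(1)$.

Let $w=12\log\log\ell$, and suppose that $X\ge y^w$. The bound $|\cS(y)\cap[1,x]|\ll x^{1-1/(2\log y)}$ for $x\ge y$ \cite[Theorem III.5.1]{Ten} shows that the $O$-term is $O((\log\ell)^5e^{-w/2})=o(1)$. This gives the second alternative of the lemma.

If $X<y^w$, the $O$-term is $O((\log\ell)^5)$. The subtracted sum includes every product of an element of $\cM\cap\cS(\sqrt y)$ with $j=\lceil2w\rceil$ distinct primes from $(\sqrt y,y^{0.9}]$. It is therefore $\gg\ell/(2^jj!\log K)=\ell^{1-o(1)}$. This gives the first alternative.
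\end{proof}

\subsection{Proof of Theorem \ref{T2}}
If $\xi$ has modulus at most $R$, then $f\xi$ is non-principal, since $R<q$. By Lemma \ref{weight} we may apply Lemma \ref{dil} with $\mu_d=\nu_df(d)$, $G=F_v$ and $A=2+o(1)$. So \eqref{expand} gives
\[
|F_Y(\alpha)|\le|F_v(\alpha)|+2\kappa e^\gamma+o(1).
\]
Recall that $\log y=2\ell$. For odd $\chi$, Lemma \ref{odd} and \eqref{tail2} give
\[
|F_\infty|\le e^\gamma(2\ell-1)+\Big(1+\frac\pi{\sqrt{12}}\Big)\log2+o(1).
\]
For even $\chi$, use \eqref{tail2} in the first alternative of Lemma \ref{even} and \eqref{tail3} in the second. In both cases
\[
|F_\infty|\le\kappa e^\gamma(2\ell-1)+o(1).
\]
The theorem follows from \eqref{Polya}.\qed

\end{document}
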